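\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\usepackage{amssymb,enumerate}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\bdim}{bdim}

\title{Standard Examples in Posets of Bounded Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a poset of bounded twin-width with no subposet $S_k$ has
dimension at most exponential in $k$, regardless of its size, and we deduce
that all posets of bounded twin-width have bounded Boolean dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} of a finite poset $P$, a notion due to Dushnik and
Miller \cite{DM}, is the least number $\dim(P)$ of linear extensions whose
intersection is $P$. The \emph{Boolean dimension} $\bdim(P)$ is a relaxation
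of it \cite{NP}. This is the least $t$ for which there are $t$ linear orders
on the ground set such that, for distinct $x$ and $y$, the set of orders in
which $x$ precedes $y$ determines whether $x<y$ in $P$.

The \emph{standard example} $S_k$ has elements
$a_1,\ldots,a_k,b_1,\ldots,b_k$, and its only relations are $a_i<b_j$ for
$i\neq j$. It has dimension $k$ when $k\geq 2$. Subposets are always induced,
and a poset with no subposet $S_k$ is \emph{$S_k$-free}. A class of posets is
\emph{dim-bounded} if, for each $k$, its $S_k$-free members have bounded
dimension. Interval orders show that the class of all posets is not
dim-bounded. The book \cite{Tro} gives the background.

Two disjoint subsets $X,Y$ of $P$ are \emph{homogeneous} if one of the three
relations $x<y$, $x>y$, $x\|y$ (incomparability) holds for all $x\in X$ and
$y\in Y$. Start with the partition of $P$ that has a single part, and split
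one part into two at each step until only singletons remain. The
\emph{twin-width} of $P$ \cite{TW1,BH} is the least $d$ for which this can be
done so that, in each of the partitions, every part is homogeneous with all
but at most $d$ of the other parts.

Bir\'o, Hamburger, and P\'or \cite{BHP} proved that $S_k$-free posets on $n$
elements have dimension $o(n)$, and the rate of growth has been studied
further in \cite{BHKPTW,HMT}. A bound that does not depend on $n$ requires
additional structure. Blake, Hodor, Micek, Seweryn, and Trotter \cite{BHMST}
proved that posets with planar cover graphs are dim-bounded. Closest to our
work is the theorem of Joret, Micek, Pilipczuk, and Walczak \cite{JMPW} that
posets of bounded cliquewidth are dim-bounded. They also proved that such
posets have bounded Boolean dimension, extending a result of Felsner,
M\'esz\'aros, and Micek \cite{FMM} on treewidth.

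Bounded cliquewidth implies bounded twin-width, and the second condition is
much weaker. For instance, it holds for posets of bounded width, and for
posets of bounded height whose cover graphs exclude a fixed minor \cite{TW1}.
In graphs of bounded twin-width the chromatic number is bounded in terms of
the clique number \cite{TW3}. This leads to the following problem.

\begin{question}\label{q:main}
Is every class of posets of bounded twin-width dim-bounded? Does every such
class have bounded Boolean dimension?
\end{question}

As far as we know, neither part has been answered before. The proofs in
\cite{JMPW} rest on Colcombet's factorization theorem. They need a tree
across whose edges the elements have boundedly many types, and bounded
twin-width does not provide one.

\medskip

We answer both parts of Question~\ref{q:main} affirmatively. For fixed
twin-width our bound on the dimension is exponential in $k$, which is best
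possible. In particular, we obtain short new proofs of the two results on
cliquewidth.

\medskip

Our proof has some resemblance to that of \cite{BHP}. There, the absence of $S_k$
is read as the statement that one of any $k$ minimal elements lacks a
\emph{mate} (see Section~\ref{sect:prelim}). On a monochromatic set this
leaves each incomparable pair with boundedly many competitors, from which it
is then isolated. We use the same notion of a mate, as well as the reduction to bipartite
posets. Our argument runs along the sequence of partitions, and a
greedy coloring does the isolating.
Three other devices are borrowed. Stopping a refinement at the moment when a
parameter drops comes from work on graphs \cite{GPT,PS,BG}. Cutting a relation
into maximal homogeneous rectangles appears in \cite{TW3}. Labeling
incomparable pairs by greedy colors and sides is in the spirit of \cite{JMOW}.

\medskip

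We fix two more terms. A poset is \emph{bipartite} with \emph{bipartition}
$(A,B)$ if its ground set is the disjoint union of nonempty sets $A$ and $B$,
and $x<y$ implies $x\in A$ and $y\in B$. In any poset, an \emph{alternating
cycle} is a sequence $(a_1,b_1),\ldots,(a_m,b_m)$ of incomparable pairs, with
$m\geq 2$, such that $a_{i+1}\leq b_i$ for all $i$, where $a_{m+1}=a_1$.

\section{Preliminaries}\label{sect:prelim}

\begin{definition}
For integers $d\geq 0$ and $k\geq 3$, let $F(d,k)$ be the supremum of
$\dim(P)$ over all $S_k$-free posets $P$ of twin-width at most $d$. For an
integer $D\geq 2$, put
\[
N(D)=(2D^2)^{2D}.
\]
\end{definition}

These are our two results.

\begin{theorem}\label{thm:main}
For all $d\geq 0$ and $k\geq 3$,
\[
F(d,k)\leq N(d+2)^{k-1}.
\]
If $d\geq 3$, then also $F(d,k)\geq(3/2)^{\lfloor (k-2)/3\rfloor}$.
\end{theorem}

\begin{theorem}\label{thm:boolean}
Let $P$ have twin-width at most $d$, and put $D=d+2$. The order relation of
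$P$ is the union of $N(D)$ partial orders on its ground set, each of
dimension at most $N(D)^{4D+1}$. In particular, $\bdim(P)\leq N(D)^{4D+2}$.
\end{theorem}

Both are proved in Section~\ref{sect:split}. The only outside result that the
proofs use is the following one, due to Trotter and Moore.

\begin{theorem}\cite{TM}\label{thm:cycles}
Let $I$ be a set of ordered incomparable pairs of a poset. Some linear
extension puts $a$ above $b$ for every $(a,b)\in I$ if and only if $I$
contains no alternating cycle.
\end{theorem}

Consider a bipartite poset with bipartition $(A,B)$. Suppose that at each
\emph{time} $t=0,\ldots,T$ we have a partition of $A$ and a partition of $B$.
At time $0$ the parts are $A$ and $B$, at time $T$ they are singletons, and
from one time to the next exactly one part is split into two nonempty
\emph{halves}, which we number $0$ and $1$. A \emph{zone} at time $t$ is a
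product $X\times Y$ of parts $X\subseteq A$ and $Y\subseteq B$ at time $t$.
Any two zones are nested or disjoint. A zone is \emph{born} at the first time
$\tau$ at which it occurs. If $\tau\geq1$, its \emph{parent} is the zone at
time $\tau-1$ that contains it.

\begin{definition}
A \emph{frame of width $D$} is a sequence of partitions as above, together
with a division of its zones into \emph{pure} and \emph{mixed} ones, such that
\begin{enumerate}[\rm(F1)]
\item the pairs of a pure zone are all comparable or all incomparable;
\item every zone contained in a pure zone is pure;
\item every incomparable pair in $A\times B$ lies in some pure zone;
\item at each time, each part is a factor of at most $D$ mixed zones.
\end{enumerate}
\end{definition}

We mostly use (F2) in the form that a zone containing a mixed zone is mixed.

Let $a_1,\ldots,a_s\in A$ be distinct. As in \cite{BHP}, a \emph{mate} of
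$a_i$ with respect to these elements is an element of $B$ that is
incomparable with $a_i$ and above all the others. For $X\subseteq A$ and
$Y\subseteq B$, let $\se(X\times Y)$ be the largest size of a subset of $X$
each of whose elements has a mate in $Y$ with respect to that subset. Thus
$\se(X\times Y)\geq 1$ exactly when $X\times Y$ contains an incomparable pair.

\section{Bipartite posets}

In this section we fix a bipartite poset with bipartition $(A,B)$ and a frame
of width $D\geq 2$, and we write $N=N(D)$. The first lemma turns a missing
mate into a comparability.

\begin{lemma}\label{lemma:mate}
Let $X\subseteq U\subseteq A$ and $Y\subseteq V\subseteq B$, with
$\se(X\times Y)\geq\se(U\times V)$. If $a\in U$ is below all of $Y$ and
$b\in V$ is above all of $X$, then $a<b$.
\end{lemma}
\begin{proof}
Put $s=\se(X\times Y)$, and take $a_1,\ldots,a_s\in X$ with mates
$b_1,\ldots,b_s\in Y$. Since $a<b_i$, we have $a\neq a_i$, and $b_i$ is still
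a mate of $a_i$ with respect to $a_1,\ldots,a_s,a$. As
$\se(U\times V)\leq s$, the element $a$ has no mate in $V$. But $b$ is above
$a_1,\ldots,a_s$, so $a<b$.
\end{proof}

Call a subset of $B$ a \emph{node} if it is a part that is split at some
time. Two distinct parts of $B$ at the same time lie in different halves of
exactly one node, which is said to \emph{separate} them. Let $Y\subseteq B$
be a part at time $t$. A node $u$ is \emph{active} for $(Y,t)$ if there are
mixed zones $X\times Y$ and $X\times Y^*$ at time $t$ such that $u$ separates
$Y$ and $Y^*$. By (F4), at most $D(D-1)$ nodes are active for $(Y,t)$.

\begin{lemma}\label{lemma:nodes}
The nodes have a coloring $c$ with $D^2-D+1$ colors in which distinct nodes
that are active for the same $(Y,t)$ receive different colors.
\end{lemma}
\begin{proof}
For a node $v$, let $t_v$ be the last time at which $v$ is a part. Color the
nodes in increasing order of $t_v$, giving $v$ a color that is used on no node
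active for $(v,t_v)$. Those nodes properly contain $v$, so they are already
colored.

Suppose that $u\neq v$ are both active for $(Y,t)$. Both contain $Y$, so we
may assume that $v$ lies in a half of $u$. Then $t_u<t_v<t$. Let $X$ and $Y^*$
witness that $u$ is active for $(Y,t)$, and let $\widehat X$ and $\widehat Y$
be the parts at time $t_v$ that contain $X$ and $Y^*$, respectively. Then $u$
separates $v$ and $\widehat Y$, and the zones $\widehat X\times v$ and
$\widehat X\times\widehat Y$ are mixed by (F2). Hence $u$ is active for
$(v,t_v)$, and $c(u)\neq c(v)$.
\end{proof}

The next lemma does the isolating.

\begin{lemma}\label{lemma:isolate}
Let $\mathcal Z$ be a family of pairwise disjoint zones, each of which has a
mixed parent. Then $\mathcal Z$ has a coloring with $N$ colors that has the
following property. Let $Z\in\mathcal Z$ be born at time $\tau$ and have
parent $X\times Y$. Let $Z_1\in\mathcal Z\setminus\{Z\}$ have the same color
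as $Z$ and be born no later than $Z$, and let $(a,b)\in Z_1$.
\begin{enumerate}[\rm(i)]
\item If the zone at time $\tau-1$ containing $X\times\{b\}$ is mixed, then
some pure zone contains both $(a,b)$ and $\{a\}\times Y$.
\item If the zone at time $\tau-1$ containing $\{a\}\times Y$ is mixed, then
some pure zone contains both $(a,b)$ and $X\times\{b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\in\mathcal Z$ be born at time $\tau$ and have parent $X\times Y$. Call
a part $Y^*$ at time $\tau-1$ a \emph{neighbor} of $Z$ if $X\times Y^*$ is
mixed. There are at most $D$ neighbors, and $Y$ is one of them. For a
neighbor $Y^*$, let $\theta=\theta(Y^*)$ be the last time, not exceeding
$\tau-1$, at which $Y\cup Y^*$ lies in a single part, and let $u=u(Y^*)$ be
that part. If $Y^*=Y$, then $\theta=\tau-1$. Otherwise $u$ is the node that
separates $Y$ and $Y^*$, and it is split between times $\theta$ and
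$\theta+1$.

The \emph{label} of $Z$ is the set of all pairs $(c(u(Y^*)),\sigma)$, where
$Y^*\neq Y$ is a neighbor, $Y^*$ lies in half $\sigma$ of $u(Y^*)$, and $c$ is
the coloring of Lemma~\ref{lemma:nodes}. A label consists of at most $D-1$ out
of $2(D^2-D+1)$ possible pairs, so the number of labels is at most
$(2D^2-2D+3)^{D-1}\leq(2D^2)^{D-1}$.

A member of $\mathcal Z\setminus\{Z\}$ is a \emph{rival} of $Z$ if, for some
neighbor $Y^*$, it is born by time $\theta(Y^*)+1$ and meets a mixed zone at
time $\theta(Y^*)$ whose second factor is $u(Y^*)$. A zone at time $\theta$
consists of at most two zones at time $\theta+1$, so it meets at most two
members of $\mathcal Z$ born by time $\theta+1$. By (F4), $Z$ has at most
$2D^2$ rivals.

Interchanging the roles of $A$ and $B$, here and in Lemma~\ref{lemma:nodes},
gives $Z$ a second label and at most $2D^2$ further rivals. Join each member
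of $\mathcal Z$ to all its rivals. Every subgraph of the resulting graph has
average degree at most $8D^2$, so the graph has a proper coloring with
$8D^2+1$ colors. The final color of $Z$ consists of its color in this graph
and its two labels. The number of final colors is at most
\[
(8D^2+1)(2D^2)^{2D-2}\leq N.
\]

By symmetry it suffices to verify (i). Let $Y^*$ be the neighbor of $Z$ that
contains $b$, and put $\theta=\theta(Y^*)$ and $u=u(Y^*)$. The zone at time
$\theta$ containing $(a,b)$ has second factor $u$, so it contains
$\{a\}\times Y$. Suppose for a contradiction that it is mixed.

This zone meets $Z_1$, and $Z_1$ is not a rival of $Z$. Therefore $Z_1$ is
born at a time $t+1$ with
\[
\theta+1\leq t\leq\tau-1.
\]
In particular $Y^*\neq Y$. Let $Y^*$ lie in half $\sigma$ of $u$, and let
$X_1\times Y_1$ be the parent of $Z_1$. The part $Y_1$ contains $b$, so it
contains $Y^*$ and lies in half $\sigma$ of $u$. Let $\widehat X\supseteq X$
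and $\widehat Y\supseteq Y$ be parts at time $t$. The zones
$\widehat X\times Y_1$ and $\widehat X\times\widehat Y$ are mixed by (F2), and
$u$ separates $Y_1$ and $\widehat Y$. Thus $u$ is active for $(Y_1,t)$.

The label of $Z$ contains $(c(u),\sigma)$, and hence so does the label of
$Z_1$. So there is a mixed zone $X_1\times Y_2$ at time $t$ such that the node
$v$ separating $Y_1$ and $Y_2$ has $c(v)=c(u)$, and $Y_2$ lies in half
$\sigma$ of $v$. As $X_1\times Y_1$ is mixed, $v$ is active for $(Y_1,t)$ as
well. Lemma~\ref{lemma:nodes} gives $v=u$. Then $Y_1$ and $Y_2$ lie in the
same half of the node that separates them, which is impossible.
\end{proof}

\begin{theorem}\label{thm:bipartite}
Let $k\geq 3$, and suppose that $\se(A\times B)\leq k-1$. Then the
incomparable pairs in $A\times B$ can be colored with $N^{k-1}$ colors so that
no alternating cycle is monochromatic.
\end{theorem}
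\begin{proof}
Let $0\leq j\leq k-1$, and let $p\in A\times B$ be an incomparable pair.
Follow the zones containing $p$ in order of time. The first one that is pure
or has $\se$ at most $j$ is the \emph{$j$-block} of $p$; it exists by (F3).
This zone is the $j$-block of every incomparable pair in it, so distinct
$j$-blocks are disjoint. The $(k-1)$-block is $A\times B$, the $0$-blocks are
pure, and for $j\geq1$ the $(j-1)$-block of $p$ is contained in its $j$-block.

For each $j\leq k-2$, color the $j$-blocks by Lemma~\ref{lemma:isolate}.
The lemma applies unless $A\times B$ is the only $j$-block, in which case any
color will do. Give each incomparable pair the sequence of the colors of its
$j$-blocks, for $j=0,\ldots,k-2$. Incomparable pairs that lie in a common pure
zone have the same blocks, and therefore the same color.

Suppose that there is a monochromatic alternating cycle, and let
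$p_1,\ldots,p_m$ be a shortest one, where $p_i=(a_i,b_i)$. Let $s$ be the
least index for which all the $p_i$ have the same $s$-block, and call this
block $U\times V$. It contains the comparable pair $(a_2,b_1)$, so it is
mixed. Hence $s\geq1$ and $\se(U\times V)\leq s$.

The $(s-1)$-blocks of the $p_i$ are not all equal, so each is a proper subset
of $U\times V$. Let $Z$ be one of them that is born last, say at time $\tau$,
and let $X\times Y$ be its parent. Then $X\times Y\subseteq U\times V$, and
$\se(X\times Y)\geq s$ by the definition of a block. After a cyclic shift, we
may assume that for some $1\leq r<m$,
\[
p_1,\ldots,p_r\in Z,\qquad p_{r+1}\notin Z,\qquad p_m\notin Z.
\]
The $(s-1)$-blocks of $p_{r+1}$ and $p_m$ are different from $Z$, have the
same color as $Z$, and are born no later. So Lemma~\ref{lemma:isolate}
applies to both pairs.

We claim that $b_m$ is above all of $X$. We have $a_1\in X$ and $a_1<b_m$. If
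the claim fails, then by (F1) the zone at time $\tau-1$ containing
$X\times\{b_m\}$ is mixed. Since $b_1\in Y$, Lemma~\ref{lemma:isolate}(i)
puts $p_m$ and $(a_m,b_1)$ in a common pure zone. Thus $(a_m,b_1)$ is
incomparable and has the color of the cycle. If $m=2$, this contradicts
$a_2<b_1$. If $m>2$, then $(a_m,b_1),p_2,\ldots,p_{m-1}$ is a shorter
monochromatic alternating cycle. This proves the claim.

Likewise, $a_{r+1}$ is below all of $Y$. Indeed, $a_{r+1}<b_r$ and $b_r\in Y$,
so otherwise Lemma~\ref{lemma:isolate}(ii) puts $p_{r+1}$ and $(a_r,b_{r+1})$
in a common pure zone. If $m=2$, this contradicts $a_1<b_2$. If $m>2$, then
replacing $p_r,p_{r+1}$ by $(a_r,b_{r+1})$ gives a shorter monochromatic
alternating cycle.

Since $a_{r+1}\in U$ and $b_m\in V$, Lemma~\ref{lemma:mate} now yields
$a_{r+1}<b_m$. It follows that $r+1\neq m$, and that $p_{r+1},\ldots,p_m$ is
a monochromatic alternating cycle of length less than $m$, a contradiction.
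\end{proof}

\section{Splits and arbitrary posets}\label{sect:split}

As in \cite{BHP}, we pass to arbitrary posets by means of a construction of
Kimble \cite{Kim}.

\begin{definition}
The \emph{split} of a poset $P$ is the bipartite poset with
$A=\{x':x\in P\}$ and $B=\{x'':x\in P\}$ in which $x'<y''$ exactly when
$x\leq y$ in $P$. The pairs $(x',x'')$ are called \emph{diagonal}.
\end{definition}

The following fact is essentially from \cite{BHP}.

\begin{lemma}\label{lemma:split}
Let $m\geq3$, and let $a_1,\ldots,a_m,b_1,\ldots,b_m$ be elements of a poset
such that $a_i\leq b_j$ if and only if $i\neq j$. Then they are distinct and
form a subposet $S_m$.
\end{lemma}
\begin{proof}
If $a_i\leq a_j$ with $i\neq j$, then $a_i\leq a_j\leq b_i$, which is false.
So the $a_i$ form an antichain of size $m$, and similarly so do the $b_i$. If
$b_j\leq a_i$, choose $\ell\notin\{i,j\}$; then $a_\ell\leq b_j\leq a_i$,
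which we have just excluded.
\end{proof}

\begin{lemma}\label{lemma:dim}
Let $k\geq 3$ and $D\geq2$. If $P$ is $S_k$-free and its split has a frame of
width $D$, then $\dim(P)\leq N(D)^{k-1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:split}, the split has $\se(A\times B)\leq k-1$. Give each
incomparable pair $(x,y)$ of $P$ the color that $(x',y'')$ receives in
Theorem~\ref{thm:bipartite}. An alternating cycle of $P$ corresponds to one of
the split, so none is monochromatic. Theorem~\ref{thm:cycles} supplies a
linear extension for each color, and the intersection of these is $P$.
\end{proof}

\begin{lemma}\label{lemma:frame}
If $P$ has twin-width at most $d$, then its split has a frame of width $d+2$
in which a pair lies in some pure zone if and only if it is not diagonal.
\end{lemma}
\begin{proof}
Let $\mathcal P_0=\{P\},\mathcal P_1,\ldots$ be partitions that witness the
twin-width. At time $2i$, partition both $A$ and $B$ according to
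$\mathcal P_i$. At time $2i+1$, use $\mathcal P_{i+1}$ for $A$ and
$\mathcal P_i$ for $B$. Declare a zone pure if its two factors are copies of
disjoint homogeneous subsets of $P$. Then (F1)--(F3) and the assertion on
diagonal pairs are immediate.

At time $2i$, each part is a factor of at most $d+1$ mixed zones. A mixed
zone at time $2i+1$ is contained in one at time $2i$, and only one part has
been split in between. So the count at time $2i+1$ is at most $d+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound follows from Lemmas~\ref{lemma:dim} and~\ref{lemma:frame}.

For the lower bound we iterate the directed triangle. We claim no novelty
here: posets whose dimension is exponential in the size of their largest
standard example go back to Felsner and Trotter \cite{FT}. For distinct words
$u,v\in\mathbb Z_3^h$, write $v\to u$ if $u_i=v_i+1$ at the first position
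$i$ where they differ. Let $P_h$ be the bipartite poset with $A=\{a_u\}$ and
$B=\{b_u\}$, both indexed by $\mathbb Z_3^h$, in which $a_u<b_v$ exactly when
$v\to u$.

The pairs $(a_u,b_u)$ are incomparable, and a directed triangle of words gives
an alternating cycle of such pairs. A set of words with no directed triangle
uses at most two first letters, so by induction it has at most $2^h$ members.
Hence $\dim(P_h)\geq(3/2)^h$.

For a word $w$ of length at most $h$, let $A_w\subseteq A$ and
$B_w\subseteq B$ consist of the elements whose index begins with $w$. Split
$P_h$ into $A$ and $B$. Then repeatedly choose a word $w$ of length less than
$h$ for which $A_w$ and $B_w$ are parts, and divide each of them, in two
steps, according to the next letter. Parts belonging to different words,
neither a prefix of the other, are homogeneous. So are two parts of $A$, and
two parts of $B$. Thus $P_h$ has twin-width at most $3$.

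Finally, we show by induction that $\se(A\times B)\leq 3h+1$; this is clear
for $h=0$. Consider pairs $(a_u,b_v)$ that form a set of elements together
with their mates. In each pair, $u_1=v_1$ or $u_1=v_1-1$. Two pairs of the
second kind cannot share the letter $v_1$, so there are at most three of them.
If two pairs of the first kind have first letters $x$ and $y$, then $x-y$ and
$y-x$ both lie in $\{0,1\}$, and so $x=y$. Hence the pairs of the first kind
lie in one copy of $P_{h-1}$, which completes the induction.

So $P_h$ is $S_k$-free for $h=\lfloor(k-2)/3\rfloor$, and the lower bound
follows.

\subsection{Proof of Theorem~\ref{thm:boolean}}

We cut $P$ into posets with no large standard example. Take the frame of
Lemma~\ref{lemma:frame}, and write $N=N(D)$. Let $\mathcal Z$ consist of those
maximal pure zones whose pairs are comparable. They have mixed parents, and
they partition the set of pairs $(x',y'')$ with $x<y$ in $P$. Color
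$\mathcal Z$ by Lemma~\ref{lemma:isolate}. Fix a color, and write $x\prec y$
if $(x',y'')$ lies in a zone of that color. A pure zone that meets a member of
$\mathcal Z$ is contained in it. Therefore
\begin{equation}\label{eq:constant}
\text{$x\prec y$ holds for all or for none of the pairs $(x',y'')$ of a pure
zone.}
\end{equation}

The relation $\prec$ is transitive. To see this, let $x\prec y\prec z$, and
let $Z_1,Z_2\in\mathcal Z$ contain $(x',y'')$ and $(y',z'')$, respectively.
Every zone containing $(y',y'')$ is mixed, so $Z_1\neq Z_2$. For the same
reason, Lemma~\ref{lemma:isolate}(i) applies to $Z_2$ and the pair $(x',y'')$
if $Z_1$ is born no later than $Z_2$. Otherwise
Lemma~\ref{lemma:isolate}(ii) applies to $Z_1$ and the pair $(y',z'')$. In
either case $(x',z'')$ shares a pure zone with one of the two given pairs, and
$x\prec z$ by \eqref{eq:constant}.

Thus $\prec$ defines a poset $Q$. By \eqref{eq:constant} and
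Lemma~\ref{lemma:frame}, our frame is also a frame for the split of $Q$.

Suppose that $a_1,\ldots,a_m,b_1,\ldots,b_m$ form a subposet $S_m$ of $Q$,
where $m\geq3$. Say that $a_i'$ is \emph{alone} at a given time if its part
contains no other $a_\ell'$, and define this for $b_j''$ in the same way. Call
$(a_i',b_j'')$ \emph{special} if it lies in a mixed zone at some time when
both its entries are alone. Charge each special pair to the entry that becomes
alone later. When that happens, the pair lies in a mixed zone by (F2), and the
other entry is already alone. By (F4), each element is charged at most $D$
times, so there are at most $2mD$ special pairs.

Now let $i\neq j$. The pairs $(a_i',b_j'')$ and $(a_j',b_i'')$ lie in
different members of $\mathcal Z$, since $a_i\not\prec b_i$. Choose the
notation so that the member $Z$ containing $(a_i',b_j'')$ is born no earlier
than the other, and let $X\times Y$ be its parent. If $X$ contained some
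$a_\ell'$ with $\ell\neq i$, then every zone containing $X\times\{b_i''\}$
would be mixed by \eqref{eq:constant}. Lemma~\ref{lemma:isolate}(i) would then
put $(a_j',b_i'')$ and $(a_j',b_j'')$ in a common pure zone, contrary to
\eqref{eq:constant}. In the same way, Lemma~\ref{lemma:isolate}(ii) shows that
$Y$ contains no $b_\ell''$ with $\ell\neq j$. So $(a_i',b_j'')$ is special.

It follows that $\binom m2\leq 2mD$, that is, $m\leq4D+1$. Hence $Q$ is
$S_{4D+2}$-free, and $\dim(Q)\leq N^{4D+1}$ by Lemma~\ref{lemma:dim}. This
proves the first assertion. For the second, represent each of the $N$ posets
$Q$ as an intersection of $N^{4D+1}$ linear orders. Then $x<y$ in $P$ if and
only if, for some $Q$, the element $x$ precedes $y$ in all the orders of $Q$.

\medskip

Read in the other direction, Theorem~\ref{thm:main} says that large dimension
forces a standard example of logarithmic size.

\begin{corollary}
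For every $d$ there is a $c>0$ such that each poset $P$ of twin-width at most
$d$ contains $S_k$ for all integers $k$ with $3\leq k\leq c\log\dim(P)$. For
$d\geq3$ the logarithm cannot be replaced by a function of larger order.
\end{corollary}

\end{document}
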